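\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Op}{{\Omega^\perp}}
\newcommand{\x}{\bm{x}}\newcommand{\y}{\bm{y}}\newcommand{\z}{\bm{z}}
\newcommand{\uu}{\bm{u}}\newcommand{\vv}{\bm{v}}\newcommand{\h}{\bm{h}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\bze}{\bm{\zeta}}\newcommand{\bsi}{\bm{\sigma}}
\newcommand{\X}{\bm{X}}\newcommand{\Y}{\bm{Y}}\newcommand{\Z}{\bm{Z}}
\newcommand{\W}{\bm{W}}\newcommand{\UU}{\bm{U}}\newcommand{\V}{\bm{V}}
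\newcommand{\F}{\bm{F}}\newcommand{\I}{\bm{I}}\newcommand{\D}{\bm{D}}
\newcommand{\Q}{\bm{Q}}\newcommand{\bR}{\bm{R}}\newcommand{\bS}{\bm{S}}
\newcommand{\bP}{\bm{P}}

\title{The Sample Complexity of Sparse Phase Retrieval\\ by $\ell_1$ and Trace Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\x\in\R^n$ be a unit vector with $k$ non-zero entries, observed through $m\le n$ Gaussian quadratic measurements. Li and Voroninski proved that the $\ell_1$-plus-trace semidefinite program recovers $\x$ from $O(k\|\x\|_1^2\log n)$ measurements. We determine, signal by signal and up to numerical constants, how many measurements this program needs. The answer is of order $(\|\x\|_1^4+k\|\x\|_1^{2/3})\log n$ when this number is polynomially smaller than $n$, and of order $k^2\log(e+n/k^2)$ for the worst $k$-sparse signal. The upper bound uses a tuning parameter that depends only on $m$ and $n$, and the lower bound holds for all real tuning parameters at once. We also adapt a recent method of sparse PCA to obtain a linear program whose guarantee improves on the best signal-dependent bound known for sparse phase retrieval, by a factor $k^{1/3}$ for some signals.
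\end{abstract}

\section{Introduction}

\subsection{Introduction and the main results}
Sparse phase retrieval is the problem of finding a sparse vector $\x\in\R^n$, up to sign, from the numbers
\begin{equation}\label{model}
b_j=\ip{\z_j}{\x}^2,\qquad j=1,\dots,m.
\end{equation}
Throughout, the $\z_j$ are IID $\mathcal N(0,\I_n)$ vectors, and $\x$ is fixed with $\|\x\|_2=1$ and exactly $k$ non-zero entries. The standard convex relaxation, proposed in \cite{CPR}, adds an entrywise $\ell_1$ penalty to PhaseLift \cite{CSV}:
\begin{equation}\label{sdp}
\begin{array}{ll}
\text{minimize}&\|\X\|_1+\lambda\tr(\X)\\
\text{subject to}&\z_j^T\X\z_j=b_j,\quad j=1,\dots,m,\qquad \X\succeq0.
\end{array}
\end{equation}
Since $O(n)$ measurements suffice without any sparsity \cite{CL}, we study \eqref{sdp} for $m\le n$. Two lines of earlier work serve as benchmarks.

\paragraph{Convex relaxation}
Li and Voroninski \cite{LV} showed that $\x\x^T$ solves \eqref{sdp} with high probability if $\sqrt k\|\x\|_1+1<\lambda<n^2/4$ and $m>C\lambda^2\log n$. This takes order $k\|\x\|_1^2\log n$ measurements. For $4\le k\le m\le n/(40\log n)$ they also proved the necessary condition
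\begin{equation}\label{LVlower}
m\ge\min\Big\{(k/4-1)^2,\ \frac{(\|\x\|_1^2-k/2)_+^2}{500\log^2n}\Big\}.
\end{equation}
For flat signals, whose non-zero entries are $\pm k^{-1/2}$, the two bounds differ by a factor $\log^3n$. For $\|\x\|_1^2\le k/2$ the lower bound is empty. Chen, Chi and Goldsmith \cite{CCG} made the $k^2\log n$ guarantee uniform and stable. The framework of Oymak et al.\ \cite{OJFEH} gives lower bounds of order $\min(\|\x\|_1^4,n)$, with logarithmic losses for quadratic measurements. The atomic norm program of \cite{MRD} needs nearly linearly many measurements in $k$, but is not known to be solvable in polynomial time.

\paragraph{Spectral initialization}
Nonconvex methods such as thresholded Wirtinger flow \cite{CLM} also use order $k^2\log n$ measurements, and fewer suffice if $\x$ has large entries \cite{WR,CLY}. Let $E_p$ be the sum of the $p$ largest among the numbers $x_i^2$. The best signal-dependent bound we know for a polynomial-time method is that of Xu, Zhang and Wang \cite{XZW}, stated for complex measurements:
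\begin{equation}\label{gesp}
m\ge C\min_{1\le p\le k}\max\{p^2/E_p^2,\ k/E_p\}\log n .
\end{equation}
For flat signals this is again $k^2\log n$.

\bigskip
Our main results are matching upper and lower bounds for \eqref{sdp}. Put
\begin{equation}\label{Phi}
\ell(t)=\log(e+n/t),\qquad
\Phi(m)=\max\Big\{\|\x\|_1^2,\ \frac{k\ell(k)}{m}\sqrt k\,\|\x\|_1\Big\}.
\end{equation}
The function $\Phi^2\ell$ is decreasing, so there is a unique $m_*=m_*(\x)>0$ with
\[
m_*=\Phi(m_*)^2\,\ell(m_*).
\]

\begin{theorem}\label{thm1}
There is a numerical constant $C_0$ with the following property. If $m\le n$,
\[
\lambda\ge\Phi(m)\qquad\text{and}\qquad m\ge C_0\lambda^2\ell(m),
\]
then $\x\x^T$ is the unique solution of \eqref{sdp} with probability at least $1-n^{-2}$. In particular, the choice $\lambda=\sqrt{m/(C_0\ell(m))}$ succeeds whenever $C_0m_*\le m\le n$.
\end{theorem}

\noindent Remark 1: Up to the value of the constant, the hypotheses of \cite{LV} imply these conditions on $\lambda$. To see the gain, let $K=\|\x\|_1^4+k\|\x\|_1^{2/3}$. Substitution into the equation for $m_*$ gives $\frac12K\ell(K\ell(1))\le m_*\le K\ell(1)$. Hence, if $K\le n^{1-\gamma}$ for a fixed $\gamma>0$,
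\[
m_*\asymp\big(\|\x\|_1^4+k\|\x\|_1^{2/3}\big)\log n .
\]
For example, if $x_i\propto i^{-0.7}$ for $i\le k$, the requirement drops from $k^{8/5}\log n$ to $k^{6/5}\log n$.

\medskip
\noindent Remark 2: In the same way, $m_*\le k^2\ell(k^2)$ for every signal, and $m_*\ge\frac12k^2\ell(k^2)$ for flat signals (see \eqref{ell} below). So the worst case is $k^2\log(e+n/k^2)$, which is $o(k^2\log n)$ when $k=n^{1/2-o(1)}$. In particular, $o(n)$ measurements suffice for all $k=o(\sqrt n)$. The polynomial-time guarantees quoted above give this only for $k=o(\sqrt{n/\log n})$.

\medskip
The next theorem says that neither the exponent $2/3$ nor any of the logarithms can be improved.

\begin{theorem}\label{thm2}
There are numerical constants $C_1,C,c>0$ with the following property. Let $C_1\le k\le n/2$ and $m\le n/C_1$. On an event of probability at least $1-C/m-2e^{-c\sqrt{n/m}}$, if $\x\x^T$ is a minimizer of \eqref{sdp} for some $\lambda\in\R$, then
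\[
m\ge c\,\Phi(m)^2\ell(m),\qquad\text{and consequently}\qquad m\ge c\,m_* .
\]
\end{theorem}

\noindent Remark 3: For flat signals this raises \eqref{LVlower} from $k^2/\log^2n$ to $k^2\log(e+n/k^2)$. The exceptional probability is larger than in \cite{LV}. However, a minimizer $\x\x^T$ remains one when measurements are added, so failure at one value of $m$ implies failure at all smaller values.

\medskip
For signals that are far from flat, one can get below $m_*$ by changing the program. Let $r=\lfloor m/2\rfloor$ and
\begin{equation}\label{Y}
\Y=\frac1r\sum_{i=1}^r\varepsilon_i\big(\z_{2i-1}\z_{2i-1}^T-\z_{2i}\z_{2i}^T\big),\qquad\varepsilon_i=\sgn(b_{2i-1}-b_{2i}).
\end{equation}
Let $\vv_1$ be the coordinate vector of a largest diagonal entry of $\Y$. For $p=2,\dots,k$, obtain $\vv_p$ by keeping the $p$ entries of $\Y\vv_{p-1}$ of largest magnitude and normalizing to unit length. Then solve the linear program
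\begin{equation}\label{lp}
\text{maximize}\quad\ip{\vv_k}{\y}-\frac{\|\y\|_1}{4\sqrt k}\qquad\text{subject to}\quad|\ip{\z_j}{\y}|\le\sqrt{b_j},\quad j=1,\dots,m.
\end{equation}

\begin{theorem}\label{thm3}
There are numerical constants $C_0,C$ such that, if $m\ge C_0\max_{1\le p\le k}p\,\ell(p)/E_p^2$, then with probability at least $1-Cn^{-3}$ the program \eqref{lp} has a unique solution, equal to $\x$ or $-\x$.
\end{theorem}

\noindent Remark 4: Up to a constant, this is never worse than \eqref{gesp}. Indeed, $p/E_p$ is nondecreasing and at most $k$, so $p/E_p^2\le q^2/E_q^2$ for $p\le q$ and $p/E_p^2\le k/E_q$ for $p\ge q$. If $E_p=\sqrt{p/k}$, Theorem \ref{thm3} needs order $k\log n$ measurements, while \eqref{gesp} needs $k^{4/3}\log n$. The idea of growing the support, and the quantity $\max_pp/E_p^2$, come from the work of Xu, Wang and Eldar on sparse PCA \cite{XWE}. The program \eqref{lp} is the SparsePhaseMax of Hand and Voroninski \cite{HV}. Theorem \ref{thm3} combines these two ideas by means of the tools developed for Theorem \ref{thm1}.

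\subsection{Definitions and notations}
Let $G$ be the support of $\x$ and $B$ its complement. We write
\[
s=\|\x\|_1^2\in[1,k],\qquad\bsi=\sgn(\x),\qquad\bP=\I-\x\x^T,\qquad g_j=\ip{\z_j}{\x}.
\]
The $g_j$ are independent of the $\bP\z_j$. The matrix $\X_\Omega$ agrees with $\X$ on $\Omega=G\times G$ and vanishes elsewhere, and $\X_\Op=\X-\X_\Omega$. The vectors $\uu_G,\uu_B$ are defined likewise. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius (Hilbert--Schmidt) norms, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms. For vectors we also use
\[
\|\uu\|_{[p]}=\|\uu\|_2+\|\uu\|_1/\sqrt p .
\]
We put $a_\pm=\max(\pm a,0)$. Scalar functions and inequalities act entrywise. A Gaussian matrix has IID $\mathcal N(0,1)$ entries. The letters $C,c$ denote positive numerical constants that may change from line to line.

For $t\le t'$ we have $1\le\ell(t')\le\ell(t)\le\ell(t')+\log(t'/t)$. It follows that $t\ell(t)$ is increasing and that, for $p\ge1$,
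\begin{equation}\label{ell}
\ell(p\ell(p))\ge\frac{\ell(p)}2,\qquad
p\ell(p)\ge\frac{p\log n}{1+\log p}\ge\log n,\qquad
\frac{p\ell(p)}m\le\frac{p\ell(m)}m+\sqrt{\frac pm}.
\end{equation}

\section{The proof of Theorem \ref{thm1}}
The dual certificate of \cite{LV} must reproduce a matrix of norm about $\sqrt k\|\x\|_1$, and this forces $\lambda$ to be as large. We instead control the tangent part of the error through positivity and the \emph{smallest} measurements, which gains the factor $k\ell(k)/m$ in \eqref{Phi}. The certificate then only needs to resemble $\x\x^T$, and the matrix \eqref{Y} will do.

\subsection{Preliminaries}
Besides the Chernoff and Bernstein inequalities, symmetrization and contraction, we use the following standard facts. See \cite{V} for the first three and \cite{PV} for the last.
\begin{itemize}
\item[(F1)] An $L$-Lipschitz function of a standard normal vector exceeds its mean by $t$ with probability at most $e^{-t^2/2L^2}$.
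\item[(F2)] For $a\le b$, the singular values of an $a\times b$ Gaussian matrix lie within $\sqrt a+t$ of $\sqrt b$ with probability at least $1-2e^{-t^2/2}$.
\item[(F3)] The unit sphere of $\R^d$ has a $\delta$-net of size at most $(1+2/\delta)^d$. Computing a Euclidean norm on a $1/2$-net, or a spectral norm on two $1/4$-nets, loses at most a factor $2$.
\item[(F4)] For $1\le p\le N$ and $\bxi\sim\mathcal N(0,\I_N)$, the mean of $\max\{\ip{\bxi}{\vv}:\|\vv\|_2\le1,\ \|\vv\|_1\le\sqrt p\}$ lies between $2c_0\sqrt{p\log(eN/p)}$ and $C\sqrt{p\log(eN/p)}$, where $c_0>0$ is numerical.
\end{itemize}
By (F1), (F4) and \eqref{ell}, if $1\le p\le n$ and $\bxi$ is standard normal in $\x^\perp$, then with probability at least $1-n^{-3}$,
\begin{equation}\label{width}
|\ip{\bxi}{\uu}|\le C\sqrt{p\ell(p)}\,\|\uu\|_{[p]}\qquad\text{for all }\uu\perp\x .
\end{equation}

The point of the next lemma is that its bound is linear in $\epsilon$. The same rate is familiar from one-bit compressed sensing \cite{JLBB}.

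\begin{lemma}\label{small}
There is a numerical constant $C_2\ge1$ such that the following holds with probability at least $1-Cn^{-3}$, provided $1\le p\le n$ and $\epsilon:=p\ell(p)/m\le1/C_2$. All $\uu\perp\x$ and $\delta\in\R$ with
\begin{equation}\label{cone}
\sgn(g_j)\ip{\z_j}{\uu}\le\delta|g_j|,\qquad j=1,\dots,m,
\end{equation}
satisfy
\[
\|\uu\|_2+\delta_-\le C_2\epsilon\,\delta_++\frac{\|\uu\|_1}{100\sqrt p}.
\]
\end{lemma}
\begin{proof}
Let $m'=\lceil Ap\ell(p)\rceil$ for a large numerical constant $A$, and take $C_2=30A$, so that $4m'\le m$. Since $\P(|g_j|\le4m'/m)\ge2m'/m$, Chernoff's bound shows that, with probability at least $1-e^{-m'/4}$, there is a set $J$ of $m'$ indices with $|g_j|\le4m'/m$. Also $\frac1m\sum_j|g_j|\ge\frac12$ with probability at least $1-e^{-cm}$. Condition on such $g_j$. The vectors $\bxi_j=\sgn(g_j)\bP\z_j$ are then IID standard normal in $\x^\perp$.

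By symmetrization, contraction and (F4), the variable
\[
\sup_{\uu\perp\x,\ \|\uu\|_{[p]}\le1}\Big|\frac1{m'}\sum_{j\in J}\ip{\bxi_j}{\uu}_+-\frac{\|\uu\|_2}{\sqrt{2\pi}}\Big|
\]
has mean at most $C/\sqrt A$. It is $(m')^{-1/2}$-Lipschitz, so it is at most $10^{-3}$ with probability at least $1-n^{-3}$. Using \eqref{cone} for $j\in J$, we get
\[
\|\uu\|_2\le(12m'/m)\,\delta_++0.003\|\uu\|_{[p]} .
\]
Next, average \eqref{cone} over all $j$ and apply \eqref{width} to $m^{-1/2}\sum_j\bxi_j$. This gives $\delta_-\le C\sqrt\epsilon\,\|\uu\|_{[p]}\le0.002\|\uu\|_{[p]}$. Add the two inequalities and move $0.005\|\uu\|_2$ to the left.
\end{proof}

\subsection{Exact recovery from a weak dual certificate}
Put $C_3=2+3C_2$ and $\eta_0=1/(20C_3)$.

\begin{lemma}\label{exact}
Let $p\ge k$ and $\epsilon=p\ell(p)/m\le1$. Assume the conclusion of Lemma \ref{small}, and assume
\begin{equation}\label{range}
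\max(s,\epsilon\sqrt{sp})\le\lambda\le\sqrt{sp}.
\end{equation}
Suppose that a linear combination $\Y$ of the $\z_j\z_j^T$ satisfies
\begin{equation}\label{cert}
\x^T\Y\x\ge1,\qquad|\x^T\Y\uu|\le\eta_0\|\uu\|_{[p]},\qquad|\ip{\Y}{\W}|\le\eta_0\Big(\tr\W+\frac{\|\W_\Op\|_1}\lambda\Big)
\end{equation}
for all $\uu\perp\x$ and all $\W\succeq0$ with $\W\x=0$. Then $\x\x^T$ is the unique solution of \eqref{sdp}.
\end{lemma}
\begin{proof}
Let $\X$ be feasible with $\|\X\|_1+\lambda\tr\X\le s+\lambda$. Write
\[
\X=(1-\delta)\x\x^T+\x\uu^T+\uu\x^T+\W,\qquad\uu=\bP\X\x,\quad\W=\bP\X\bP\succeq0 .
\]
The constraints read $2g_j\ip{\z_j}{\uu}+\z_j^T\W\z_j=\delta g_j^2$. Hence \eqref{cone} holds for the pair $(\uu,\delta/2)$, and
\begin{equation}\label{u2}
\|\uu\|_2\le C_2\epsilon|\delta|+\frac{\|\uu\|_1}{100\sqrt p}.
\end{equation}

Let $\bm q=\bsi+\frac12\sgn(\uu_B)$. The entries of $\bm q\bm q^T$ have magnitude $1$ on $\Omega$ and at most $\frac12$ elsewhere. As $\ip{\bm q}{\x}=\sqrt s$ and $\W\succeq0$,
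\[
\|\X\|_1-\tfrac12\|\X_\Op\|_1\ge\bm q^T\X\bm q\ge(1-\delta)s+2\sqrt s\,\ip{\bm q}{\uu}.
\]
Moreover, by $\|\uu_G\|_1\le\sqrt p\|\uu\|_2$ and \eqref{u2},
\[
2\ip{\bm q}{\uu}\ge\|\uu\|_1-3\|\uu_G\|_1\ge\tfrac12\|\uu\|_1-3C_2\epsilon\sqrt p\,|\delta| .
\]
Since $\tr\X=1-\delta+\tr\W$, the bound on the objective and \eqref{range} yield
\begin{equation}\label{obj}
\tfrac12\|\X_\Op\|_1+\tfrac12\sqrt s\,\|\uu\|_1+\lambda\tr\W\le(s+\lambda+3C_2\epsilon\sqrt{sp})|\delta|\le C_3\lambda|\delta| .
\end{equation}
From \eqref{obj}, \eqref{u2} and $\lambda\le\sqrt{sp}$ we read off
\[
\tr\W\le C_3|\delta|,\qquad\|\uu\|_{[p]}\le3C_3|\delta|,\qquad
\|\W_\Op\|_1\le\|\X_\Op\|_1+2\sqrt s\,\|\uu\|_1\le4C_3\lambda|\delta| .
\]
Finally, feasibility gives $\ip{\Y}{\X-\x\x^T}=0$, that is, $\delta\,\x^T\Y\x=2\x^T\Y\uu+\ip{\Y}{\W}$. By \eqref{cert}, $|\delta|\le11\eta_0C_3|\delta|=\frac{11}{20}|\delta|$. So $\delta=0$, and \eqref{obj} forces $\uu=0$ and $\W=0$.
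\end{proof}

\subsection{Key lemma}
The following decomposition replaces $\log n$ by $\ell(m)$. It is a variant of the covariance thresholding estimate of Deshpande and Montanari \cite{DM}, whose splitting of test vectors into a sparse and a flat part we borrow. Such estimates were applied to the semidefinite relaxation of sparse PCA in \cite{DKNS}. We prove the form that we need.

\begin{lemma}\label{key}
For every $\eta\in(0,1)$ there is $C_\eta$ with the following property. Let $\UU,\V$ be independent $r\times n$ Gaussian matrices, where $n\ge2$ and $C_\eta\log n\le r\le n$. With probability at least $1-n^{-3}$ there is a matrix $\F$ such that
\[
\|\F\|\le\eta r,\qquad\|\UU^T\V-\F\|_\infty\le C_\eta\sqrt{r\ell(r)} .
\]
\end{lemma}
\begin{proof}
By enlarging $C_\eta$ we may assume that $n$ is large in terms of $\eta$. If $r\le n^{0.9}$, then $\log n\le10\ell(r)$, and $\F=0$ works by Bernstein's inequality and a union bound. So let $\nu=n/r\le n^{0.1}$. Let $\gamma$ be a small numerical multiple of $\eta^2$, and set
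\[
d=\lceil\gamma^2r^2/n\rceil,\qquad q=\gamma d/\nu^2\ge\gamma^3n/\nu^4,\qquad t^2=8r\log(16\nu^4/\gamma^3).
\]
Then $d\log(en/d)\le2\sqrt{dn}\le3\gamma r$. Let $\psi_t(y)=\sgn(y)(|y|-t)_+$ and $\F=\psi_{2t}(\UU^T\V)$. The entrywise bound holds because $2t\le C_\eta\sqrt{r\ell(r)}$.

By (F2) and a union bound, with probability at least $1-Ce^{-cr}$ we have $\|\V\|\le3\sqrt n$, and every set of $d$ columns of $\V$ forms a matrix of norm at most $2\sqrt r$. Condition on such a $\V$. We denote columns by $\UU_a$ and $\V_b$.

\paragraph{1. Sparse vectors.}
For $d$-sparse unit vectors $\uu,\vv$, the map $\UU\mapsto\uu^T\F\vv$ is odd and $2\sqrt r$-Lipschitz, since its gradient in $\UU_a$ is $u_a\sum_bv_b\psi_{2t}'(\ip{\UU_a}{\V_b})\V_b$. By (F1) it exceeds $\eta r/8$ with probability at most $e^{-\eta^2r/512}$. Take a union bound over the at most $(9en/d)^{2d}\le e^{C\gamma r}$ pairs of net points. Outside probability $e^{-c\eta^2r}$, all $d\times d$ submatrices of $\F$ have norm at most $\eta r/4$.

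\paragraph{2. Flat vectors.}
Consider the closed, convex, symmetric set
\[
\mathcal K=\{\y\in\R^r:\|\psi_t(\V^T\y)\|_2\le t\sqrt q\}.
\]
The variable $\|\psi_t(\V^T\UU_a)\|_2$ is $3\sqrt n$-Lipschitz in $\UU_a$, and its second moment is at most $4nr\,e^{-t^2/8r}\le t^2q/4$. By (F1), all columns of $\UU$ lie in $\mathcal K$ outside probability $ne^{-t^2q/72n}\le ne^{-\gamma^3\sqrt n/72}$.

If $\y\in\mathcal K$, at most $q$ entries of $\V^T\y$ have magnitude $2t$ or more. Differentiating along segments, we see that for $\vv\in\{\pm1\}^n$ the function $\phi_{\vv}(\y)=\ip{\vv}{\psi_{2t}(\V^T\y)}$ is $3\sqrt{nq}$-Lipschitz on $\mathcal K$. The Euclidean projection $\pi$ onto $\mathcal K$ is odd and $1$-Lipschitz. So for a unit vector $\uu$, the sum $\sum_au_a\phi_{\vv}(\pi(\UU_a))$ is odd and $3\sqrt{nq}$-Lipschitz in $\UU$. By (F1), outside probability $e^{-n}$, it is at most $10n\sqrt q$ for all $2^n$ sign vectors $\vv$ and all $\uu$ in a $1/2$-net of size at most $5^n$. The sum equals $\uu^T\F\vv$ when all $\UU_a\in\mathcal K$. By convexity we conclude that
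\[
\|\F\vv\|_2\le20n\sqrt q\,\|\vv\|_\infty\le\tfrac14\eta r\sqrt d\,\|\vv\|_\infty\qquad\text{for all }\vv\in\R^n.
\]
Exchanging $\UU$ and $\V$ gives the same bound for $\F^T$.

\medskip
Now split unit vectors as $\uu=\uu'+\uu''$ and $\vv=\vv'+\vv''$, where $\uu',\vv'$ contain the $d$ largest entries. Then $\|\uu''\|_\infty,\|\vv''\|_\infty\le d^{-1/2}$, and
$\uu^T\F\vv=\ip{\uu'}{\F\vv'}+\ip{\uu}{\F\vv''}+\ip{\F^T\uu''}{\vv'}\le\frac34\eta r$.
The exceptional probabilities sum to less than $n^{-3}$ for large $n$.
\end{proof}

\subsection{Construction of the certificate}
\begin{proof}{\bf of Theorem \ref{thm1}.}
Let $p=\max(k,\lambda^2/s)$ and $\epsilon=p\ell(p)/m$. We first check that $\epsilon$ is as small as we wish when $C_0$ is large. If $p=\lambda^2/s$, then $p\ell(m)\le m/C_0$, and \eqref{ell} gives $\epsilon\le2/\sqrt{C_0}$. If $p=k$, then $\lambda\ge\Phi(m)\ge\epsilon\sqrt{sk}$, and
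\[
\ell(m)\ge\min(1,\epsilon)\,\ell(k\ell(k))\ge\min(1,\epsilon)\,\ell(k)/2 .
\]
So $m\ge C_0\lambda^2\ell(m)$ gives $\epsilon^3\min(1,\epsilon)\le2/C_0$. In both cases $\epsilon$ is small, $p\le m\le n$, and \eqref{range} holds. Thus Lemma \ref{small} applies. It remains to verify \eqref{cert} for the matrix \eqref{Y}. Each estimate below fails with probability at most $Cn^{-3}$, because $m\ge\epsilon^{-1}\log n$.

The number $\x^T\Y\x=\frac1r\sum_i|g_{2i-1}^2-g_{2i}^2|$ has mean $4/\pi$, so it is at least $1$ by Bernstein's inequality. Given the $g_j$, the vector $\bP\Y\x$ is centered normal with covariance $(r^{-2}\sum_{j\le2r}g_j^2)\bP$, and $\sum_{j\le2r}g_j^2\le3r$. By \eqref{width}, $|\x^T\Y\uu|\le C\sqrt\epsilon\,\|\uu\|_{[p]}$ for all $\uu\perp\x$. This proves the first two conditions.

For the third, let $\tilde\z_j=\bP\z_j+g_j'\x$ with new independent $\mathcal N(0,1)$ variables $g_j'$. Let $\UU$ and $\V$ have rows $(\tilde\z_{2i-1}+\tilde\z_{2i})/\sqrt2$ and $\varepsilon_i(\tilde\z_{2i-1}-\tilde\z_{2i})/\sqrt2$. The $\tilde\z_j$ are independent of the $\varepsilon_i$, so $\UU,\V$ are independent Gaussian matrices. For symmetric $\W$ with $\W\x=0$,
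\[
\ip{\Y}{\W}=\tfrac2r\ip{\UU^T\V}{\W}.
\]
Bernstein's inequality and (F3) give $\|(\UU^T\V)_\Omega\|\le C\sqrt{r(k+\log n)}\le Cr\sqrt\epsilon$. Take $\F$ from Lemma \ref{key} with $\eta=\eta_0/8$, and write
\[
\UU^T\V=(\UU^T\V-\F)_\Op+\big[\F-\F_\Omega+(\UU^T\V)_\Omega\big].
\]
The bracket has norm at most $\eta_0r/4+Cr\sqrt\epsilon\le\eta_0r/2$. Since $\ell(r)\le3\ell(m)$, we obtain for $\W\succeq0$ with $\W\x=0$
\[
|\ip{\Y}{\W}|\le\eta_0\tr\W+C\sqrt{\ell(m)/m}\,\|\W_\Op\|_1 .
\]
As $\sqrt{\ell(m)/m}\le1/(\lambda\sqrt{C_0})$, the third condition holds. Lemma \ref{exact} now gives exact recovery outside probability $Cn^{-3}$, and this is at most $n^{-2}$ since $n\ge m\ge C_0$. For the last assertion, note that $m\ge C_0m_*$ implies $\Phi(m)^2\ell(m)\le m_*\le m/C_0$.
\end{proof}

\section{The proof of Theorem \ref{thm2}}
We build a feasible point that competes with $\x\x^T$. We shrink $\x$, tilt it to lower its $\ell_1$ norm, and restore the measurements with a positive semidefinite matrix supported outside $G$. Two lemmas are needed. The first extends the quotient property of Gaussian matrices \cite{W} to box constraints.

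\begin{lemma}\label{box}
Let $\Z$ be an $m\times N$ Gaussian matrix, $1\le p\le N$ and $w=c_0\sqrt{p\log(eN/p)}$. Fix $\h\in\R^m$ and $\bm a\in\R^m_+$. There is a vector $\vv$ with
\[
\|\vv\|_2\le1,\qquad\|\vv\|_1\le\sqrt p,\qquad|\Z\vv-\h|\le\bm a,
\]
except with probability at most $2\P\big(\|(|\bxi|+|\h|-\bm a)_+\|_2\ge w\big)+2e^{-w^2/2}$, where $\bxi\sim\mathcal N(0,\I_m)$.
\end{lemma}
\begin{proof}
Let $\y$ range over the unit sphere of $\R^m$, and $\vv$ over the set given by the two norm bounds. Put $f(\y)=\ip{\bm a}{|\y|}-\ip{\h}{\y}$. If no suitable $\vv$ exists, strict separation of compact convex sets gives $\min_{\y}\max_{\vv}[\y^T\Z\vv+f(\y)]<0$. Gordon's min-max theorem \cite{G,TOH}, valid for compact index sets and continuous $f$, states that
\[
\P\Big(\min_{\y}\max_{\vv}\,[\y^T\Z\vv+f(\y)]<0\Big)\le2\P\Big(\min_{\y}\max_{\vv}\,[\ip{\bxi'}{\vv}+\|\vv\|_2\ip{\bxi}{\y}+f(\y)]\le0\Big),
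\]
where $\bxi'\sim\mathcal N(0,\I_N)$ is independent of $\bxi$. The min-max on the right is at least
$\max_{\vv}\ip{\bxi'}{\vv}-\|(|\bxi|+|\h|-\bm a)_+\|_2$.
By (F4) and (F1), the first term exceeds $w$ outside probability $e^{-w^2/2}$.
\end{proof}

The second lemma is the main step. High-rank matrices built from $\Z^T\Z$, like those used for sparse PCA in \cite{KNV}, have $\ell_1$ norm of order $\sqrt m$ at unit trace. We save a factor $\sqrt{\log(N/m)}$ by regarding such a matrix as the linear term of a Mehler kernel. The full kernel is positive with mean one, so its $\ell_1$ norm is small, and its higher-order terms hardly affect the measurements.

\begin{lemma}\label{interp}
There is a numerical constant $C_4$ with the following property. Let $\Z$ be an $m\times N$ Gaussian matrix with $N\ge C_4m$. Fix $\bm\beta\in\R_+^m$ with $\sum_j\beta_j^3\le m$. With probability at least $1/2$ there is $\X\succeq0$ such that $(\Z\X\Z^T)_{jj}=\beta_j$ for all $j$, and
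\[
\frac1{144}\le\tr\X\le\frac1{12},\qquad\|\X\|_1\le C\Big(1+\sqrt{\frac m{\log(N/m)}}\Big).
\]
\end{lemma}
\begin{proof}
Set
\[
t=\frac1{36},\quad L=\log\frac Nm,\quad\Lambda=1+\sqrt{\frac mL},\quad\rho=\frac{t^2}{4\Lambda},\quad\theta=\frac{\rho t}2,\quad T=\sqrt{\frac t{2\rho}}=\sqrt{\frac{2\Lambda}t}.
\]
Note that $\Lambda\le2\sqrt m$, and that $\sum\beta_j\le m$ and $\sum\beta_j^2\le m$. Split $\beta_j=\beta_j'+\beta_j''$ with $\beta_j'=\min(\beta_j,T)$. We fit the two parts separately.

\paragraph{1. The large values.}
Let $h_j=T\sqrt{\beta_j''}$, so that $\|\h\|_2^2\le\sum\beta_j^3\le m$. Let $p=A\Lambda^2$ with $A=\max(1,100/c_0^2)$. For large $C_4$ we have $L\ge A$ and $Am/L\le p\le N$, whence $p\log(eN/p)\ge Am$. Apply Lemma \ref{box} with $\bm a=0$; here $w\ge10\sqrt m$. With probability at least $0.9$ we get $\vv$ with $\Z\vv=\h$. The matrix $\X''=\vv\vv^T/T^2$ satisfies
\[
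(\Z\X''\Z^T)_{jj}=\beta_j'',\qquad\tr\X''\le t/2,\qquad\|\X''\|_1\le p/T^2\le C\Lambda .
\]

\paragraph{2. The kernel.}
Let $\rho_j=\rho(\beta_j'-t)$ and $\D=\diag(\rho_j)$. Then $\rho_j^2\le\rho^2T^2=\theta\le1/18$ and $\sum\rho_j^2\le2\rho^2m\le L/24$. With $H_d$ the orthonormal Hermite polynomials, Mehler's formula reads
\[
M_\alpha(y,y'):=\frac1{\sqrt{1-\alpha^2}}\exp\Big(\frac{2\alpha yy'-\alpha^2(y^2+y'^2)}{2(1-\alpha^2)}\Big)=\sum_{d\ge0}\alpha^dH_d(y)H_d(y').
\]
For independent standard normal arguments, $\E M_\alpha=1$. For $\alpha^2\le1/18$, a Gaussian integral gives
$\E M_\alpha^4=(1-\alpha^2)^{-3/2}(1-9\alpha^2)^{-1/2}\le e^{12\alpha^2}$.
For $\y,\y'\in\R^m$ define
\[
M(\y,\y')=\prod_jM_{\rho_j}(y_j,y_j'),\qquad\kappa(\y,\y')=M(\y,\y')-1-\y^T\D\y' .
\]
Since $\E M^4\le e^{L/2}$ and $\E(\y^T\D\y')^4\le9(\sum\rho_j^2)^2\le L^2$, we have
\begin{equation}\label{mu}
\mu:=\E\kappa^4\le C\sqrt{N/m}.
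\end{equation}
Let $\mathcal T$ be the integral operator with kernel $\kappa$ on Gaussian $L^2(\R^m)$. It annihilates constants and linear functions. On the other Hermite products its eigenvalues are $\prod_j\rho_j^{d_j}$ with $\sum d_j\ge2$. Thus $\|\mathcal T\|\le\theta$.

Let $\bze_1,\dots,\bze_N$ be the columns of $\Z$. Define the symmetric matrix $\bR$ by $R_{ab}=\kappa(\bze_a,\bze_b)/N$ for $a\ne b$, and $R_{aa}=0$. The off-diagonal entries of $\Z^T\D\Z/N+\bR$ are $(M(\bze_a,\bze_b)-1)/N$. As $M>0$ and $\E M=1$,
\begin{equation}\label{e1}
\E\|\Z^T\D\Z/N+\bR\|_1\le2N+\sum_j|\rho_j|\le3N .
\end{equation}
Column $a$ of $\Z\bR$ is $\frac1N\sum_{b\ne a}\bze_b\,\kappa(\bze_b,\bze_a)$. Given $\bze_a$, the summands are independent, and they are centered because $\mathcal T$ annihilates linear functions. Therefore
\begin{equation}\label{e2}
\E\|\Z\bR\|_F^2\le\E\big[\|\bze_1\|_2^2\,\kappa(\bze_1,\bze_2)^2\big]\le2m\sqrt\mu\le CN .
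\end{equation}

\paragraph{3. The spectrum of $\bR$.}
Let $\bR'$ be obtained from $\bR$ by clipping its eigenvalues to $[-\theta,\theta]$. We claim that
\begin{equation}\label{e3}
\E\|\bR-\bR'\|_F^2\le C .
\end{equation}
We compare $\bR^2$ with $\mathcal T^2$, in the spirit of \cite{KG}. For a self-adjoint Hilbert--Schmidt operator $\mathcal S$ with eigenvalues $\lambda_i$, put $\ex(\mathcal S)=(\sum_i(\lambda_i-\theta^2)_+^2)^{1/2}$. This is the $\|\cdot\|_F$-distance from $\mathcal S$ to the operators bounded above by $\theta^2$, so it is $1$-Lipschitz.

Let $f_a=\kappa(\bze_a,\cdot)\in L^2$. The Gram matrix $\bm\Gamma=(\ip{f_a}{f_b}/N)_{a,b}$ has the same non-zero eigenvalues as the operator $\Sigma=\frac1N\sum_af_a\otimes f_a$. The latter is an IID average with mean $\mathcal T^2$, and $\ex(\mathcal T^2)=0$. Hence
\[
\E\ex(\bm\Gamma)^2\le\E\|\Sigma-\mathcal T^2\|_F^2\le\E\|f_1\|_{L^2}^4/N\le\mu/N .
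\]
Next, $(\bR^2)_{ab}=N^{-2}\sum_{i\ne a,b}f_a(\bze_i)f_b(\bze_i)$. Given $\bze_a$ and $\bze_b$, its mean differs from $\Gamma_{ab}$ by at most $2|\ip{f_a}{f_b}|/N^2$, and its variance is at most $\|f_af_b\|_{L^2}^2/N^3$. Both $\E\ip{f_a}{f_b}^2$ and $\E\|f_af_b\|_{L^2}^2$ are at most $\mu$, also when $a=b$. Summing over $a,b$ gives $\E\|\bR^2-\bm\Gamma\|_F^2\le5\mu/N$, and so $\E\ex(\bR^2)^2\le12\mu/N$.

Since $(|y|-\theta)_+\le(y^2-\theta^2)_+/(2\theta)$, we obtain $\E\|\bR-\bR'\|_F^2\le3\mu/(N\theta^2)$. Now $\theta^2\ge c/m$ and \eqref{mu} prove \eqref{e3}.

\paragraph{4. The exact fit.}
Let $\bS=\Z\Z^T/N$. By (F2), $\|\bS-\I\|\le C\sqrt{m/N}\le1/2$ with probability at least $0.9$. By Markov's inequality, each of the three variables in \eqref{e1}--\eqref{e3} is at most ten times its bound with probability at least $0.9$. With probability at least $1/2$, these four events and the event of Step 1 all occur. Assume that they do.

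Let $\D'=\diag(\beta_j')$, and let $\Q=\I-\Z^T\bS^{-1}\Z/N$ be the projection onto $\ker\Z$. Define
\[
\X'=\frac1{N^2}\Z^T\bS^{-1}\D'\bS^{-1}\Z+\frac1N\Q\Big(t\I+\frac{\bR'}\rho\Big)\Q .
\]
Then $\Z\X'\Z^T=\D'$. As $\|\bR'\|/\rho\le t/2$, both terms are positive semidefinite. The first has trace at most $2m/N\le t$, and the trace of the second lies in $[t/4,3t/2]$. To bound the $\ell_1$ norm, write
\[
N\rho\X'=\rho t\I+(\Z^T\D\Z/N+\bR)+\bm\Delta,
\]
where
\[
\bm\Delta=\frac\rho N\Z^T\big[\bS^{-1}\D'\bS^{-1}-\D'-t(\bS^{-1}-\I)\big]\Z+\Q(\bR'-\bR)\Q+(\Q\bR\Q-\bR).
\]
Since $\|\D'\|_F\le\sqrt m$, the first term of $\bm\Delta$ has Frobenius norm at most $C\rho\sqrt m\sqrt{m/N}\le C\sqrt{Lm/N}\le C$. The second has Frobenius norm at most $C$ by \eqref{e3}. For the third, \eqref{e2} gives the bound $2\|(\I-\Q)\bR\|_F\le2\sqrt{2/N}\,\|\Z\bR\|_F\le C$. Thus $\|\bm\Delta\|_1\le N\|\bm\Delta\|_F\le CN$. Together with \eqref{e1}, this gives $\|\X'\|_1\le C/\rho\le C\Lambda$. The matrix $\X=\X'+\X''$ has all the required properties.
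\end{proof}

\begin{proof}{\bf of Theorem \ref{thm2}.}
Put $\Lambda_0=\sqrt{m/\ell(m)}$. We must show that $\Phi(m)\le C\Lambda_0$. The constants below do not depend on $C_1$, which is chosen last. Split $B$ into sets $B_1,B_2$ of size at least $n/5$ each. By Chebyshev's inequality, $\sum_jg_j^6\le27m$ outside probability $C/m$.

\paragraph{1. The tilt.}
Using only the coordinates of the $\z_j$ in $G\cup B_1$, we find $\uu\perp\x$ with
\begin{equation}\label{tilt}
|\ip{\z_j}{\uu}|\le|g_j|\ \text{ for all }j,\qquad d(\uu):=-\ip{\bsi}{\uu}-\|\uu_B\|_1\ge0 .
\end{equation}
If $s>k/2$, take $\uu=0$. If $s\le k/2$, consider the unit vector $\bm e=\bP\bsi/\sqrt{k-s}$, which is supported on $G$. The variables $h_j=\ip{\z_j}{\bm e}$ are standard normal and independent of the $g_j$. Conditionally on both, apply Lemma \ref{box} to the coordinates in $B_1$, with $p=k/16$ and $a_j=|g_j|/\epsilon$. Here $w^2\ge ck\ell(k)$, and we take $\epsilon=c'w^2/m$ for a small numerical constant $c'$. With $\omega_j=|\xi_j|+|h_j|$, we have
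\[
\E e^{(\omega_j-a_j)_+^2/8}\le1+\E\big[e^{\omega_j^2/8}1_{\{|g_j|\le\epsilon\omega_j\}}\big]\le1+\epsilon\E\big[\omega_je^{\omega_j^2/8}\big]\le e^{C\epsilon}.
\]
Hence $\P(\sum_j(\omega_j-a_j)_+^2\ge w^2)\le e^{C\epsilon m-w^2/8}\le e^{-w^2/16}$. The lemma therefore provides its vector $\vv$, supported on $B_1$, outside probability $4e^{-w^2/16}$. By \eqref{ell} and $k\ge C_1$, this probability is at most $4/n$. The vector $\uu=\epsilon(\vv-\bm e)$ satisfies \eqref{tilt}, and indeed
\begin{equation}\label{gain}
d(\uu)\ge\epsilon\big(\sqrt{k-s}-\sqrt k/4\big)\ge c\,\frac{k\ell(k)}m\sqrt k\qquad(s\le k/2).
\end{equation}

Let $\y=(1-\tau)\x+\tau\uu$, where $\tau\in(0,\frac12]$ is so small that $\sgn(\y_G)=\bsi$ and $\tau(1+\|\uu\|_2^2)\le1$. Then $\|\y\|_1=\sqrt s-\tau(\sqrt s+d(\uu))\le\sqrt s$, so
\begin{equation}\label{y}
\|\y\|_1^2\le s-\tau\big(s+\sqrt s\,d(\uu)\big),\qquad1-2\tau\le\|\y\|_2^2\le1-\tau .
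\end{equation}
Also $(1-2\tau)|g_j|\le|\ip{\z_j}{\y}|\le|g_j|$. Thus the numbers $\beta_j=(b_j-\ip{\z_j}{\y}^2)/(12\tau)$ lie in $[0,g_j^2/3]$, and $\sum\beta_j^3\le m$.

\paragraph{2. Restoring the measurements.}
The vector $\bm\beta$ is independent of the coordinates in $B_2$. The set $B_2$ contains at least $c\sqrt{n/m}$ disjoint blocks of size $N=\lceil\sqrt{nm}\rceil\ge C_4m$, and $\log(N/m)\ge\ell(m)/4$. Apply Lemma \ref{interp} to each block, once with $\bm0$ and once with $\bm\beta$. The blocks are independent. So outside probability $2e^{-c\sqrt{n/m}}$ we obtain $n\times n$ matrices $\X_0,\X_1\succeq0$ with
\[
\z_j^T\X_0\z_j=0,\quad\z_j^T\X_1\z_j=\beta_j,\quad\tfrac1{144}\le\tr\X_i\le\tfrac1{12},\quad\|\X_i\|_1\le C(1+\Lambda_0).
\]
None of the events so far involves $\lambda$.

Suppose now that $\x\x^T$ is a minimizer for some $\lambda\in\R$. Comparison with the feasible point $\x\x^T+\X_0$ gives $\|\X_0\|_1+\lambda\tr\X_0\ge0$, so $\lambda_-\le C(1+\Lambda_0)$. The matrix $\y\y^T+12\tau\X_1$ is also feasible, and by \eqref{y} its trace lies in $[1-2\tau,1]$. Comparison with it gives
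\[
0\le-\tau\big(s+\sqrt s\,d(\uu)\big)+12\tau\|\X_1\|_1+2\tau\lambda_- .
\]
Therefore
\begin{equation}\label{final}
s+\sqrt s\,d(\uu)\le C(1+\Lambda_0).
\end{equation}

\paragraph{Case 1: $s\le k/2$.}
By \eqref{gain} and \eqref{final}, $\Phi(m)\le C(1+\Lambda_0)$. If $\Lambda_0<1$, then $m<\ell(1)\le k\ell(k)$, so $\sqrt k\le\Phi(m)\le2C$. This is impossible for large $C_1$. Hence $\Lambda_0\ge1$ and $\Phi(m)\le2C\Lambda_0$.

\paragraph{Case 2: $s>k/2$.}
Now \eqref{final} and $k\ge C_1$ give $\Lambda_0\ge1$ and $k\le C\Lambda_0$. By \eqref{ell}, $k\ell(k)/m\le k/\Lambda_0^2+\sqrt{k/m}\le C$. Hence $\Phi(m)\le Ck\le C\Lambda_0$.

\medskip
In both cases $m\ge c\,\Phi(m)^2\ell(m)$, where we may take $c\le1$. If $m\le m_*$, then $\Phi(m)^2\ell(m)\ge m_*$. So $m\ge cm_*$ in any event.
\end{proof}

\section{The proof of Theorem \ref{thm3}}
\begin{proof}
Writing $\z_j=g_j\x+\bP\z_j$ in \eqref{Y} shows that $\E\Y=\frac4\pi\x\x^T$. For unit vectors $\vv,\vv'$, the number $\vv^T\Y\vv'$ is an average of $r$ IID variables with bounded sub-exponential norm. Apply Bernstein's inequality on nets, with a union bound over supports and over $p$. With probability at least $1-Cn^{-3}$, all $p\le k$ and all $p$-sparse unit vectors $\vv,\vv'$ satisfy
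\begin{equation}\label{rip}
\big|\tfrac\pi4\vv^T\Y\vv'-\ip{\vv}{\x}\ip{\vv'}{\x}\big|\le C\sqrt{p\ell(p)/m}\le E_p/12 .
\end{equation}

We show by induction that $|\ip{\vv_p}{\x}|\ge\frac12\sqrt{E_p}$. For $p=1$, \eqref{rip} gives $\ip{\vv_1}{\x}^2\ge\frac56E_1$. Let $p\ge2$. Since $E_p\le2E_{p-1}$, we have $\alpha:=|\ip{\vv_{p-1}}{\x}|\ge\frac13\sqrt{E_p}$. Among $p$-sparse unit vectors $\vv$, the vector $\vv_p$ maximizes $\vv^T\Y\vv_{p-1}$, while the maximum of $\ip{\vv}{\x}\ip{\vv_{p-1}}{\x}$ is $\alpha\sqrt{E_p}$. Two applications of \eqref{rip} give
\[
\alpha|\ip{\vv_p}{\x}|\ge\alpha\sqrt{E_p}-E_p/6\ge\tfrac12\alpha\sqrt{E_p},
\]
which completes the induction.

Since $E_k=1$, the number $\epsilon=k\ell(k)/m$ is at most $1/C_0$. Apply Lemma \ref{small} with $p=k$, to both $\x$ and $-\x$. We may then assume $\ip{\vv_k}{\x}\ge\frac12$. Let $\y=(1-\delta)\x+\uu$, with $\uu\perp\x$, be feasible for \eqref{lp}. Then \eqref{cone} holds, and
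\[
\|\y\|_1\ge\ip{\bsi}{\y}+\|\uu_B\|_1\ge(1-\delta)\sqrt s+\|\uu\|_1-2\sqrt k\,\|\uu\|_2 .
\]
As $\ip{\vv_k}{\x}-\frac14\sqrt{s/k}\in[\frac14,1]$, the objective at $\y$ minus the objective at $\x$ is at most
\[
-\frac{\delta_+}4+\delta_-+\frac32\|\uu\|_2-\frac{\|\uu\|_1}{4\sqrt k}\le-\Big(\frac14-\frac32C_2\epsilon\Big)\delta_+-\frac{\|\uu\|_1}{5\sqrt k}.
\]
For large $C_0$ this is negative unless $\delta_+=0$ and $\uu=0$. In that case Lemma \ref{small} gives $\delta_-=0$, so $\y=\x$.
\end{proof}

\section{Discussion}
Theorems \ref{thm1} and \ref{thm2} identify $m_*(\x)$ as the order of the recovery threshold of \eqref{sdp} in the undersampled regime, and the proofs explain its two terms. The relaxation can imitate a unit of signal energy by a high-rank matrix at an $\ell_1$ cost of about $\sqrt{m/\ell(m)}$. Giving up that energy saves $\|\x\|_1^2$ directly. It also frees the signal to tilt by an angle of about $k\ell(k)/m$, which saves the second term of $\Phi$. Up to constants, recovery succeeds exactly when the cost exceeds the savings.

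Our results concern a fixed real signal and noiseless measurements, and we have not optimized constants. They do not break the quadratic barrier for flat signals. Whether some polynomial-time method recovers such signals from $k^{2-\gamma}$ Gaussian measurements when $k$ is a small power of $n$ is left open, as is the optimality of the bound in Theorem \ref{thm3} among efficient methods.

\end{document}
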